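# Non-equilibrium fluctuations for the Symmetric Exclusion Process on a Riemannian manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the density fluctuations of the Symmetric Exclusion Process on weighted graphs that approximate a stochastically complete Riemannian manifold of dimension $d$. Van Ginkel and Redig treated compact manifolds, in equilibrium, under uniform convergence of the graph Laplacians. We prove convergence to a generalized Ornstein-Uhlenbeck process out of equilibrium, assuming of the graphs only that their random walk semigroups converge weakly. This assumption is also necessary. If smooth functions have bounded discrete energy, the convergence holds in the Skorokhod space over $H^{-\alpha}_{\rm loc}$ in the optimal range $\alpha>d/2$. For arbitrary deterministic initial configurations we identify all limit points. As an application we obtain quenched non-equilibrium fluctuations among random conductances and on supercritical percolation clusters in every dimension $d\ge2$.

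## 1 Introduction

The hydrodynamic limit of a particle system describes its density to leading order, and the fluctuation field describes the first random correction (see Kipnis and Landim, 1999). For the Symmetric Exclusion Process (SEP), duality reduces the hydrodynamic limit to the scaling limit of one random walk (Nagy, 2002; Faggionato, 2022). Fluctuations out of equilibrium are harder, because the strength of the noise depends on the correlations between neighbouring sites. On $\mathbb Z^d$ they were obtained by Ravishankar (1992). Recent work on the torus gives higher order approximations (Gess and Konarovskyi, 2026) and covers gradient exclusion processes for $d\le3$ (Landim and Sethuraman, 2026).

Much less is known without translation invariance. Van Ginkel and Redig (2020a,b) proved the hydrodynamic limit and the equilibrium fluctuations on a compact manifold, for grids whose Laplacians converge uniformly on smooth functions. The hydrodynamic limit has since been extended to non-compact manifolds by Junné, Redig and Versendaal (2024) and, with killing, by Ishiwata, Kawabi and Tsunoda (2026). In random media, equilibrium fluctuations were studied by Gonçalves and Jara (2008) and by Farfan, Simas and Valentim (2010). The closest non-equilibrium result that we know is that of Jara and Landim (2008), for conductances on $\mathbb Z$ bounded away from $0$ and $\infty$. Chen (2017, 2021) obtained local averaging and correlation estimates on weighted graphs under additional analytic hypotheses.

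In this paper we show that the scaling limit of one random walk also determines the non-equilibrium fluctuations. Compared with van Ginkel and Redig (2020b), we remove the assumptions of equilibrium and compactness, we replace uniform convergence of the Laplacians by a necessary and sufficient condition, and on their grids we strengthen the topology to the optimal Sobolev one. No ellipticity, heat kernel bound or rate of convergence is needed.

The difficulty is to find the limit of the quadratic variation with no information on the local structure of the graphs. We use two observations. First, a discrete analogue of Tanaka's formula bounds the correlations on any graph, when edges are weighted by the *first* power of the gradient of a test function. Second, the chain rule on the manifold forces the sum of the *fourth* powers of the gradients to vanish. The quadratic variation involves second powers, so we can interpolate. The other tools are known: the inequality of Andjel (1988), the semigroup representation of Nagy (2002), and corrected test functions as in Jara and Landim (2008) and Gonçalves and Jara (2008).

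### Overview of the paper

Section 2 contains the definitions and the results. In Section 3 we compute the limit of the quadratic variation of the Dynkin martingale. Section 4 proves tightness and Section 5 identifies the limits. Section 6 gives the application to random media, and examples which show the role of each hypothesis.

## 2 Preliminaries

Let $M$ be a Riemannian manifold of dimension $d\geq1$ without boundary, and let $m$ be a measure on $M$ with smooth positive density. Let $\mathcal E(f,g)=\int\nabla f\cdot\nabla g\,dm$, with domain $H^1$ the closure of $C_c^\infty$, and write $\mathcal E(f)=\mathcal E(f,f)$. Let $\Delta$ be the generator and $S_t=e^{t\Delta}$. We assume that $S_t1=1$, which is automatic for compact $M$. The inner product and norm of $L^2(m)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. We set $\chi(r)=r(1-r)$.

### Definitions

Let $N\to\infty$ along a sequence of integers. A grid is a set $G^N\subset M$ with finitely many points in each compact set, together with weights $c_{xy}=c^N_{xy}=c^N_{yx}\ge0$, $c_{xx}=0$. We require that $\sum_yc_{xy}<\infty$ and that the random walk with these rates does not explode. Its semigroup is $S^N_t$. With $\nabla_{xy}f=f(y)-f(x)$, put
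$$\mathscr L^Nf(x)=\sum_yc_{xy}\nabla_{xy}f,\qquad \langle f,g\rangle_N=\frac1N\sum_xf(x)g(x),\qquad \mathcal E_N(f,g)=\frac1{2N}\sum_{x,y}c_{xy}\nabla_{xy}f\,\nabla_{xy}g .$$
Further $\|f\|_N^2=\langle f,f\rangle_N$ and $\|f\|_{1,N}=\langle|f|,1\rangle_N$. Our assumption on the grids is
$$\langle f,S^N_tg\rangle_N\longrightarrow\langle f,S_tg\rangle\qquad\text{for all }f,g\in C_c,\ t\ge0. \tag{A}$$
For tightness in the Skorokhod topology we also use
$$\sup_N\mathcal E_N(f)<\infty\qquad\text{for all }f\in C_c^\infty. \tag{B}$$

**Remark 2.1.** Van Ginkel and Redig (2020b) assume that $M$ is compact, that $\frac1N\sum_x\delta_x$ converges to the normalized volume $m$, and that $\max_{G^N}|\mathscr L^Nf-\Delta f|\to0$ for smooth $f$. This gives (B), since $\mathcal E_N(f)=-\langle f,\mathscr L^Nf\rangle_N$. It also gives (A). Indeed, for an eigenfunction $g$ Duhamel's formula yields $\max|S^N_tg-S_tg|\le t\max|\mathscr L^Ng-\Delta g|$, and eigenfunctions span a dense subspace of $C(M)$.

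Following Kuwae and Shioya (2003), we write $f_N\rightharpoonup f\in L^2(m)$ if $\|f_N\|_N$ is bounded and $\langle f_N,g\rangle_N\to\langle f,g\rangle$ for all $g\in C_c$. We write $f_N\to f$ (strong convergence) if moreover $\|f_N\|_N\to\|f\|$. Approximation by functions in $C_c$ gives the usual rules:

- bounded sequences have weakly convergent subsequences;
- $f_N\to f$ and $w_N\rightharpoonup w$ imply $\langle f_N,w_N\rangle_N\to\langle f,w\rangle$;
- strong convergence is preserved by sums, and by products of uniformly bounded sequences.

Under (A),
$$f_N\to f\quad\Longrightarrow\quad\phi(-\mathscr L^N)f_N\to\phi(-\Delta)f\qquad\text{for all }\phi\in C_0([0,\infty)). \tag{1}$$
For $\phi(\lambda)=e^{-t\lambda}$ and $f_N=f\in C_c$, this is (A) at times $t$ and $2t$. The general case follows by density and the Stone-Weierstrass theorem.

The SEP $\eta_t=\eta^N_t\in\{0,1\}^{G^N}$ exchanges the values at $x$ and $y$ at the rings of a Poisson clock of rate $c_{xy}$. To find $\eta_t(x)$, one follows the ringing edges backwards in time from $(x,t)$ and reads $\eta_0$ at the endpoint. This backward path is a copy of the random walk. So the process is well defined, and
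$$u_t=u^N_t:=\mathbb E[\eta_t\mid\eta_0]=S^N_t\eta_0 .$$
The fluctuation field and its dynamical part are
$$Y^N_t(f)=\frac1{\sqrt N}\sum_xf(x)\big(\eta_t(x)-\mathbb E\eta_t(x)\big),\qquad Z^N_t(f)=\frac1{\sqrt N}\sum_xf(x)\big(\eta_t(x)-u_t(x)\big).$$
By symmetry of $S^N_t$,
$$Y^N_t(f)=Y^N_0(S^N_tf)+Z^N_t(f). \tag{2}$$

We consider the following conditions on the initial laws.

- **(I1)** There is a measurable $\rho_0:M\to[0,1]$ such that, with $\rho_t=S_t\rho_0$, we have $\frac1N\sum_{x\in K}|\mathbb E\eta_t(x)-\rho_t(x)|\to0$ for all $t>0$ and compact $K$.
- **(I2)** $\mathbb EY^N_0(g)^2\le C_0\|g\|_N^2$ for all $N$ and all finitely supported $g$, hence for all summable $g$.
- **(I3)** The finite-dimensional distributions of $(Y^N_0(f))_{f\in C_c}$ converge to those of a field $Y_0$, not necessarily Gaussian.

By (I2) and Fatou's lemma, $Y_0$ extends continuously to $L^2(m)$.

**Remark 2.2.** Under (A), condition (I1) holds as soon as $\theta\,\mathbb E\eta_0\to\theta\rho_0$ strongly for all $\theta\in C_c$. To see this, take $0\le\theta\le1$ and apply (1) to $\theta\,\mathbb E\eta_0$. The remainder is at most $1-S^N_t\theta$, and $S_t\theta\uparrow1$ as $\theta\uparrow1$.

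Thus (I1)–(I3) hold for product measures with any continuous profile $\rho_0:M\to[0,1]$. In that case $Y_0$ is Gaussian with variance $\int\chi(\rho_0)f^2dm$, by Lindeberg's theorem. They also hold for $\eta_0=\mathbf 1_U$ if $m(\partial U)=0$.

Let $W$ be a space-time white noise with values in the tangent bundle and intensity $dt\,dm$. For measurable $\sigma:(0,\infty)\times M\to[0,\frac14]$ define the Gaussian field
$$Z^\sigma_t(f)=\int_0^t\!\!\int_M\sqrt{2\sigma_r}\;\nabla S_{t-r}f\cdot W(dr,dx).$$
The limit of $Y^N$ will be
$$Y_t(f)=Y_0(S_tf)+Z_t^{\chi(\rho)}(f),\qquad W\text{ independent of }Y_0. \tag{3}$$
This is the generalized Ornstein-Uhlenbeck process. By the stochastic Fubini theorem, for $f\in C^\infty_c$,
$$\mathcal M^f_t=Y_t(f)-Y_0(f)-\int_0^tY_r(\Delta f)\,dr\quad\text{and}\quad(\mathcal M^f_t)^2-2\int_0^t\!\!\int\chi(\rho_r)|\nabla f|^2dm\,dr \tag{4}$$
are martingales. The same holds for $Z^\sigma$, with $\sigma$ in place of $\chi(\rho)$.

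Finally, take a locally finite partition of unity $\zeta_a\in C_c^\infty$ and maps $\kappa_a\in C_c^\infty(M,\mathbb R^d)$ that are charts into $(0,2\pi)^d$ near the support of $\zeta_a$. Put $e_{a,k}=\zeta_ae^{ik\cdot\kappa_a}$. The topology of $H^{-\alpha}_{\rm loc}$ is given by the seminorms
$$\|Y\|_{a}^2=\sum_{k\in\mathbb Z^d}(1+|k|^2)^{-\alpha}|Y(e_{a,k})|^2 .$$
For compact $M$ this is the Sobolev space $H^{-\alpha}(M)$.

### Main theorems and overview of the proof

Fix $T>0$ and $\alpha>d/2$.

**Theorem 2.3.** *Assume (A) and (I1)–(I3), and let $Y$ be given by (3).*

*(a) The finite-dimensional distributions of $(Y^N_t(f))_{t\ge0,f\in C_c}$ converge to those of $Y$. Moreover $Y^N\to Y$ in law in $L^2([0,T],H^{-\alpha}_{\rm loc})$.*

*(b) If (B) holds, then $Y$ has a version in $C([0,T],H^{-\alpha}_{\rm loc})$, and $Y^N\to Y$ in law in $D([0,T],H^{-\alpha}_{\rm loc})$.*

*Conversely, start the SEP on arbitrary grids from the product measure with a constant density $\rho\in(0,1)$. If the finite-dimensional distributions converge to those of (3), with $Y_0$ a white noise of variance $\chi(\rho)\|f\|^2$, then (A) holds.*

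By Remarks 2.1 and 2.2, part (b) contains the main theorem of van Ginkel and Redig (2020b). The second theorem describes what happens without (I1)–(I3).

**Theorem 2.4.** *Assume (A).*

*(a) Suppose that, for a non-random $\sigma$,*
$$\langle g,\chi(u^N_t)\rangle_N\to\langle g,\sigma_t\rangle\quad\text{in probability, for all }t>0,\ g\in C_c. \tag{M}$$
*Then conclusions (a) and (b) of Theorem 2.3 hold with $Z^N$ and $Z^\sigma$ in place of $Y^N$ and $Y$.*

*(b) Let the $\eta^N_0$ be arbitrary deterministic configurations, so that $Y^N=Z^N$. Every subsequence has a further subsequence along which (M) holds for some $\sigma$. The finite-dimensional distributions of the whole sequence converge if and only if (M) holds for some $\sigma$.*

The main step is Proposition 3.5, which gives the limit of the quadratic variation under (A) and (M). The martingale central limit theorem then yields the finite-dimensional distributions. Tightness comes from a maximal inequality that is uniform in the initial configuration.

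## 3 Dynkin martingale

In this section the grids are finite and $\eta_0$ is deterministic. For $f:G^N\to\mathbb R$ put
$$\gamma_f(x,y)=\frac{c_{xy}(\nabla_{xy}f)^2}{2N},\qquad \mathcal E_N(f;w)=\sum_{x,y}\gamma_f(x,y)w(x),\qquad J_N(f)=\frac1{2N}\sum_{x,y}c_{xy}(\nabla_{xy}f)^4 .$$
If $g_r$ is a test function that is $C^1$ in time, Dynkin's formula shows that
$$Z^N_t(g_t)-\int_0^tZ^N_r\big((\partial_r+\mathscr L^N)g_r\big)dr \tag{5}$$
is a martingale. Its jumps are at most $2N^{-1/2}\sup_r\|g_r\|_\infty$. Its predictable quadratic variation is $\int_0^t\Gamma^N(g_r,\eta_r)dr$, where
$$\Gamma^N(f,\eta)=\sum_{x,y}\gamma_f(x,y)(\eta(x)-\eta(y))^2\le\mathcal E_N(f). \tag{6}$$

We use the inequality of Andjel (1988): for a deterministic initial configuration and disjoint sets $A,B$,
$$\mathbb P(\eta_t\equiv1\text{ on }A\cup B)\le\mathbb P(\eta_t\equiv1\text{ on }A)\,\mathbb P(\eta_t\equiv1\text{ on }B). \tag{7}$$
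Let $\psi_t(x,y)=-\mathrm{Cov}(\eta_t(x),\eta_t(y))$ for $x\ne y$, and $\psi_t(x,x)=0$. By (7) and conservation of the number of particles,
$$\psi_t\ge0,\qquad\sum_y\psi_t(x,y)=\chi(u_t(x))\le\tfrac14 . \tag{8}$$
For $x\neq y$,
$$\mathbb E(\eta_t(x)-\eta_t(y))^2=\chi(u_t(x))+\chi(u_t(y))+2\psi_t(x,y)+(\nabla_{xy}u_t)^2. \tag{9}$$

### Two estimates on an arbitrary graph

**Lemma 3.1.** For every $f$ and $t\geq0$,
$$\int_0^t\frac1N\sum_{x,y}c_{xy}|\nabla_{xy}f|\,\psi_r(x,y)\,dr\le\frac14\Big(\|f\|_{1,N}+t\|\mathscr L^Nf\|_{1,N}\Big).$$

*Proof.* Write $\mathscr L_x,\mathscr L_y$ for $\mathscr L^N$ acting on the first and second variable. For $x\ne y$ the generator of the SEP maps $\eta(x)\eta(y)$ to
$$\eta(y)\mathscr L^N\eta(x)+\eta(x)\mathscr L^N\eta(y)-c_{xy}(\eta(x)-\eta(y))^2 .$$
So, off the diagonal, the covariance matrix $C_r$ of $\eta_r$ satisfies
$$\partial_rC_r=(\mathscr L_x+\mathscr L_y)C_r-c_{xy}\mathbb E(\eta_r(x)-\eta_r(y))^2.$$
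The diagonal of $C_r$ contributes $c_{xy}(\chi(u_r(x))+\chi(u_r(y)))$ to the first term on the right. By (9),
$$\partial_r\psi_r=(\mathscr L_x+\mathscr L_y)\psi_r+2c_{xy}\psi_r+c_{xy}(\nabla_{xy}u_r)^2\qquad(x\ne y).$$

Multiply by $F(x,y)=|f(x)-f(y)|$, which vanishes on the diagonal, and sum by parts. Convexity of the absolute value gives $\mathscr L_xF\ge-|\mathscr L^Nf(x)|$, and likewise in $y$. Dropping the last term and using (8), we get
$$\frac d{dr}\sum_{x,y}F\psi_r\ \ge\ -\frac12\sum_x|\mathscr L^Nf(x)|+2\sum_{x,y}c_{xy}F\psi_r .$$
Now integrate, and use $\psi_0=0$ and $\sum F\psi_t\le\frac12\sum_x|f(x)|$. ∎

We will interpolate with the elementary inequality
$$z^2\le\varepsilon|z|+\varepsilon^{-2}z^4\qquad(\varepsilon>0). \tag{10}$$

**Lemma 3.2.** For every $f$, $t\geq 0$ and $\varepsilon>0$,
$$\mathrm{Var}\,\Gamma^N(f,\eta_t)\le9\,\mathcal E_N(f)\Big(\varepsilon\|\mathscr L^Nf\|_{1,N}+\varepsilon^{-2}J_N(f)\Big).$$

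*Proof.* Let $a_x=\sum_y\gamma_f(x,y)$, so that
$$\Gamma^N(f,\eta)=2\sum_xa_x\eta(x)-2\sum_{x,y}\gamma_f(x,y)\eta(x)\eta(y).$$
By (7), terms that involve disjoint sets of sites have non-positive covariance. All other covariances of the indicators are at most $\frac14$. Two ordered pairs can overlap in four ways, so the two sums have variances at most $\frac14\sum a_x^2$ and $\sum a_x^2$. Hence
$$\mathrm{Var}\,\Gamma^N(f,\eta_t)\le9\sum_x a_x^2\le9\,\mathcal E_N(f)\max_xa_x.$$

Fix $x$ and let $A=\{z:f(z)\ge f(x)\}$. Since $\sum_z\mathscr L^Nf(z)=0$,
$$\sum_yc_{xy}(f(x)-f(y))_+\le\sum_{z\in A,\,y\notin A}c_{zy}(f(z)-f(y))=-\sum_{z\in A}\mathscr L^Nf(z)\le\frac N2\|\mathscr L^Nf\|_{1,N}.$$
Adding the same bound for $-f$ gives $\frac1N\sum_yc_{xy}|\nabla_{xy}f|\le\|\mathscr L^Nf\|_{1,N}$. Now (10) bounds $a_x$ as required. ∎

### Convergence of the energy measures

From now on assume (A). Let $\mathcal R=(1-\Delta)^{-1}C_c$. This space is dense in the domain of $\Delta$ for the graph norm, and hence dense in $H^1$. To $f=(1-\Delta)^{-1}h\in\mathcal R$ we associate the corrected test function
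$$f_N=(1-\mathscr L^N)^{-1}h .$$
By (1), $f_N\to f$ and $\mathscr L^Nf_N=f_N-h\to\Delta f$. In particular $\mathcal E_N(f_N)\to\mathcal E(f)$. Both $f_N$ and $\mathscr L^Nf_N$ are bounded in $\|\cdot\|_\infty$ and in $\|\cdot\|_{1,N}$, because the resolvent contracts these norms.

**Lemma 3.3.** Let $w_N\rightharpoonup w$ with $\sup_N\mathcal E_N(w_N)<\infty$.

(i) $w\in H^1$ and $\mathcal E(w)\le\liminf\mathcal E_N(w_N)$.

(ii) If $v_N\rightharpoonup v\in H^1$ and $\mathcal E_N(v_N)\to\mathcal E(v)$, then $\mathcal E_N(v_N,w_N)\to\mathcal E(v,w)$.

*Proof.* Let $\ell$ be the lower limit in (i). For $f\in\mathcal R$ we have $\mathcal E_N(f_N,w_N)\to-\langle\Delta f,w\rangle$. Therefore $\langle\Delta f,w\rangle^2\le\ell\,\mathcal E(f)$, and this extends to the domain of $\Delta$. Taking $f=S_{2t}w$ gives $\mathcal E(S_tw)^2\le\ell\,\mathcal E(S_{2t}w)\le\ell\,\mathcal E(S_tw)$. Letting $t\downarrow0$ proves (i).

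Applying (i) to $v_N+\varepsilon w_N$ gives $2\varepsilon\mathcal E(v,w)\le\liminf2\varepsilon\mathcal E_N(v_N,w_N)+C\varepsilon^2$. Dividing by $|\varepsilon|$ and letting $\varepsilon\to0$ from both sides proves (ii). ∎

The next lemma is where we use that the limiting process is a diffusion.

**Lemma 3.4.** Let $f\in\mathcal R$. Then $J_N(f_N)\to0$. If $w_N$ is as in Lemma 3.3 and uniformly bounded, then
$$\mathcal E_N(f_N;w_N)\to\int w|\nabla f|^2dm .$$

*Proof.* The identity $(a-b)^4=4(a-b)(a^3-b^3)-3(a^2-b^2)^2$ gives
$$0\le J_N(f_N)=-4\langle\mathscr L^Nf_N,f_N^3\rangle_N-3\,\mathcal E_N(f_N^2).$$
The first term converges to $4\mathcal E(f,f^3)$, which equals $3\mathcal E(f^2)$ by the chain rule. By Lemma 3.3(i), $\liminf\mathcal E_N(f_N^2)\ge\mathcal E(f^2)$. Hence $J_N(f_N)\to0$ and $\mathcal E_N(f_N^2)\to\mathcal E(f^2)$.

We can therefore apply Lemma 3.3(ii) with $v_N=f_N^2$:
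$$\mathcal E_N(f_N;w_N)=-\tfrac12\mathcal E_N(f_N^2,w_N)-\langle f_N\mathscr L^Nf_N,w_N\rangle_N\longrightarrow-\tfrac12\mathcal E(f^2,w)+\mathcal E(f,fw).$$
By the product rule the limit equals $\int w|\nabla f|^2dm$. ∎

### The limit of the quadratic variation

**Proposition 3.5.** *Assume (A) and (M). For $f\in\mathcal R$ and $t\ge0$,*
$$\int_0^t\Gamma^N(f_N,\eta_r)\,dr\longrightarrow2\int_0^t\!\!\int\sigma_r|\nabla f|^2dm\,dr\qquad\text{in }L^2(\mathbb P).$$

*Proof.* By Lemmas 3.2 and 3.4, the variance of the integrand tends to $0$ uniformly in $r$. It remains to treat the mean. Write $\gamma=\gamma_{f_N}$. By (9),
$$\mathbb E\Gamma^N(f_N,\eta_r)=2\mathcal E_N(f_N;\chi(u_r))+2\sum\gamma\,\psi_r+\sum\gamma\,(\nabla_{xy}u_r)^2. \tag{11}$$
For the middle term, (10), (8) and Lemma 3.1 give
$$\int_0^t\sum\gamma\,\psi_r\,dr\le\varepsilon\big(\|f_N\|_{1,N}+t\|\mathscr L^Nf_N\|_{1,N}\big)+t\varepsilon^{-2}J_N(f_N).$$
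This vanishes when $N\to\infty$ and then $\varepsilon\to0$.

The other two terms are uniformly bounded, so it suffices to find their limits for fixed $r>0$. Take $\theta\in C_c$ with $0\le\theta\le1$; on a compact manifold one can take $\theta=1$. Put
$$v_N=S^N_r(\theta\eta_0),\qquad w_N=1-S^N_r\theta,$$
so that $0\le u_r-v_N\le w_N$. By the spectral theorem, $v_N$ and $S^N_r\theta$ have norm at most $\|\theta\|_N$ and energy at most $\|\theta\|_N^2/r$. Lemma 3.4 gives
$$\mathcal E_N(f_N;w_N)=\mathcal E_N(f_N)-\mathcal E_N(f_N;S^N_r\theta)\longrightarrow\epsilon_\theta:=\int(1-S_r\theta)|\nabla f|^2dm .$$
Since $S_r1=1$, we have $\epsilon_\theta\to0$ as $\theta\uparrow1$.

For the last term of (11), use $(\nabla_{xy}u_r)^2\le|\nabla_{xy}v_N|+w_N(x)+w_N(y)$ and the Cauchy-Schwarz inequality:
$$\sum\gamma\,(\nabla_{xy}u_r)^2\le J_N(f_N)^{1/2}\mathcal E_N(v_N)^{1/2}+2\mathcal E_N(f_N;w_N)\longrightarrow2\epsilon_\theta .$$

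For the first term, note that $\chi$ is 1-Lipschitz on $[0,1]$ and $\chi(0)=0$. So $\chi(v_N)$ has bounded norm and energy, and $|\chi(u_r)-\chi(v_N)|\le w_N$. Along any subsequence with $\chi(v_N)\rightharpoonup\sigma'$, condition (M) gives $|\sigma_r-\sigma'|\le1-S_r\theta$. Along the same subsequence, Lemma 3.4 gives $\mathcal E_N(f_N;\chi(v_N))\to\int\sigma'|\nabla f|^2dm$. Hence
$$\limsup_N\Big|\mathcal E_N(f_N;\chi(u_r))-\int\sigma_r|\nabla f|^2dm\Big|\le2\epsilon_\theta .$$
Letting $\theta\uparrow1$ finishes the proof. ∎

**Corollary 3.6.** *Assume (A) and (M). For $g_1,\dots,g_n\in C_c$ and $t_1,\dots,t_n\ge0$, the sum $\sum_jZ^N_{t_j}(g_j)$ converges in law to $\sum_jZ^\sigma_{t_j}(g_j)$.*

*Proof.* Put $F^N_r=\sum_j\mathbf 1_{r<t_j}S^N_{t_j-r}g_j$, and define $F_r$ in the same way with $S$. Add the martingales (5) for the test functions $S^N_{t_j-r}g_j$, each stopped at $t_j$. The result is a martingale started at $0$, with final value $\sum_jZ^N_{t_j}(g_j)$, jumps $O(N^{-1/2})$, and predictable quadratic variation $\int_0^t\Gamma^N(F^N_r,\eta_r)dr$. By the martingale central limit theorem (Ethier and Kurtz, 1986, Theorem 7.1.4), it suffices to show that for each $t$
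$$\int_0^t\Gamma^N(F^N_r,\eta_r)\,dr\longrightarrow2\int_0^t\!\!\int\sigma_r|\nabla F_r|^2dm\,dr\quad\text{in probability}. \tag{12}$$

Approximate $F$ in $L^2([0,t],H^1)$ by a step function $\tilde F$ with values in $\mathcal R$, and let $\tilde F^N$ be its corrected version. By Proposition 3.5, (12) holds for $\tilde F^N$ and $\tilde F$. By (6), $\Gamma^N(\cdot,\eta)^{1/2}$ is a seminorm bounded by $\mathcal E_N^{1/2}$. So (12) follows once we show
$$\int_0^t\mathcal E_N(F^N_r-\tilde F^N_r)\,dr\longrightarrow\int_0^t\mathcal E(F_r-\tilde F_r)\,dr .$$
The integrands converge pointwise by (1). They are dominated by
$$C\Big(1+\sum_j\mathbf 1_{r<t_j}\mathcal E_N(S^N_{t_j-r}g_j)\Big).$$
This bound converges pointwise. Its integral converges to the integral of its limit, because $2\int_0^\tau\mathcal E_N(S^N_rg)dr=\|g\|_N^2-\|S^N_\tau g\|_N^2$. The generalized dominated convergence theorem now applies. ∎

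## 4 Tightness

In this section the grids may be infinite and $\eta_0$ may be random.

For a finite $\Lambda\subset G^N$, consider the SEP on $\Lambda$ that uses only the clocks of edges inside $\Lambda$. It agrees with $\eta$ at $(x,t)$ unless the backward path from $(x,t)$ leaves $\Lambda$. The probability $q_\Lambda(x,t)$ of this event increases in $t$. Since the walk does not explode,
$$q_\Lambda(x,t)\to0\qquad\text{as }\Lambda\uparrow G^N. \tag{13}$$

**Lemma 4.1.** Let $f$ be finitely supported and $p\ge4$. There are constants depending only on $p$ such that
$$\mathbb E|Z^N_t(f)|^p\le C_p\|f\|_N^p,\qquad \mathbb E|Z^N_{t+\tau}(f)-Z^N_t(f)|^2\le C\langle f,f-S^N_\tau f\rangle_N . \tag{14}$$
If $\|f\|_\infty\le1$ and $\|f\|_N\le1$, then for $r\le s\le t$,
$$\mathbb E\Big[|Z^N_t(f)-Z^N_s(f)|^p\,|Z^N_s(f)-Z^N_r(f)|^p\Big]\le C_p\big((t-r)\mathcal E_N(f)\big)^2. \tag{15}$$

*Proof.* By conditioning we may assume that $\eta_0$ is deterministic. By (13) and bounded convergence we may assume that the grid is finite, since restriction to $\Lambda$ does not increase the energy. We drop the superscript $N$ from $Z$.

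For $g\ge0$, expand $\prod_x(1+(e^{g(x)}-1)\eta_t(x))$ and apply (7). This gives $\mathbb Ee^{\sum g\eta_t}\le\prod_x\mathbb Ee^{g(x)\eta_t(x)}$. The same holds for $g\le0$, because $1-\eta$ is also a SEP. By Hoeffding's lemma,
$$\mathbb Ee^{\lambda Z_t(f_\pm)}\le e^{\lambda^2\|f\|_N^2/8}\qquad(\lambda\in\mathbb R),$$
which proves the first bound.

Next put $\tau=t-s$ and write $Z_t(f)-Z_s(f)=A+B$, where
$$A=Z_s(S^N_\tau f-f),\qquad B=Z_t(f)-Z_s(S^N_\tau f).$$
Let $\omega=\langle f,f-S^N_\tau f\rangle_N\le\tau\mathcal E_N(f)$. By the spectral theorem $\|S^N_\tau f-f\|_N^2\le\omega$, so $\mathbb E|A|^q\le C_q\omega^{q/2}$ for every $q\ge2$. By (5) and (6), $B$ is the increment over $[s,t]$ of a martingale whose predictable quadratic variation grows by at most $\int_0^\tau\mathcal E_N(S^N_vf)dv\le\omega$. This proves the second bound in (14).

For (15), let $\delta=(t-r)\mathcal E_N(f)$. If $\delta\geq1$, the first bound in (14) suffices. Let $\delta<1$. The jumps of the martingale are at most $2$, so the expected sum of their $q$-th absolute powers is at most $2^{q-2}\delta$. The Burkholder-Rosenthal inequality, applied conditionally on the past $\mathscr F_s$, gives
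$$\mathbb E[|B|^q\mid\mathscr F_s]\le C_q(\delta^{q/2}+\delta)\le 2C_q\delta .$$
The same decomposition on $[r,s]$ shows that $D=Z_s(f)-Z_r(f)$ satisfies $\mathbb E|D|^q\le C_q\delta$ for every $q\geq2$. Therefore
$$\mathbb E|B|^p|D|^p\le C_p\delta^2,\qquad\mathbb E|A|^p|D|^p\le C_p\delta^{p/2}\delta^{1/2}\le C_p\delta^2.\qquad∎$$

A sequence of processes is called $C$-tight if it is tight in the Skorokhod space and all its limit points are continuous.

**Lemma 4.2.** Let $f\in C_c$ satisfy $\|f\|_\infty\le1$ and $\sup_N\|f\|_N\le1$, and let $p\ge4$. Then
$$\mathbb E\sup_{t\le T}|Z^N_t(f)|^2\le C_p\big(1+T\mathcal E_N(f)\big)^{2/p}. \tag{16}$$
If $\sup_N\mathcal E_N(f)<\infty$, then $Z^N(f)$ is $C$-tight. Under (I2) both statements also hold for $Y^N$, with a constant that depends on $C_0$ as well.

*Proof.* Write $X_t=Z^N_t(f)$ and $E=\mathcal E_N(f)$. For an interval $I$ let
$$L_I=\sup\big\{|X_t-X_s|\wedge|X_s-X_r| : r\le s\le t\text{ in }I\big\}.$$
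By (15), each of these minima exceeds $\lambda$ with probability at most $C_p\lambda^{-2p}(E(t-r))^2$. Theorem 10.3 of Billingsley (1999) turns such a bound into the same bound for the supremum, with a larger constant:
$$\mathbb P(L_I\ge\lambda)\le C_p\lambda^{-2p}(E|I|)^2 .$$
Since $X_0=0$, we have $\sup_{t\le T}|X_t|\le L_{[0,T]}+|X_T|$. Together with (14) this gives (16).

The oscillation of $X$ on $I$ is at most $2L_I$ plus the largest jump, and the jumps are at most $2N^{-1/2}$. Cover $[0,T]$ by $\lceil T/\delta\rceil$ intervals of length $2\delta$, spaced $\delta$ apart. For $\delta\le T$ and $N$ large,
$$\mathbb P\Big(\sup_{|t-s|\le\delta}|X_t-X_s|>3\lambda\Big)\le C_p\lambda^{-2p}E^2T\delta .$$
This proves $C$-tightness.

By (2) it remains to treat $U_t=Y^N_0(S^N_tf)$. Its derivative is $\dot U_t=Y^N_0(\mathscr L^NS^N_tf)$. By (I2) and the spectral theorem,
$$\|\dot U_t\|_{L^2(\mathbb P)}\le Ct^{-1}\min\big(1,(tE)^{1/2}\big)\le Ct^{-1}(tE)^{1/p}.$$
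Integrating in $t$ gives (16) for $U$. The same estimate gives $\mathbb E\int_0^T|\dot U_t|^{3/2}dt\le CE^{3/4}T^{1/4}$. So, for bounded $E$, the $\frac13$-Hölder norms of $U$ are tight. ∎

**Proposition 4.3.** *Under (A) and (B), $Z^N$ is $C$-tight in $D([0,T],H^{-\alpha}_{\rm loc})$. If (I2) also holds, so is $Y^N$.*

*Proof.* We have $|e_{a,k}|=\zeta_a$ and $|\nabla_{xy}e_{a,k}|\le|\nabla_{xy}\zeta_a|+|k||\nabla_{xy}\kappa_a|$. By (B), $\mathcal E_N(e_{a,k})\le C_a(1+|k|^2)$. Apply Lemma 4.2 to the real and imaginary parts of $e_{a,k}$, divided by a constant that depends only on $a$. Each coordinate $Z^N(e_{a,k})$ is then $C$-tight, and
$$\sup_N\mathbb E\sup_{t\le T}\sum_{|k|>K}(1+|k|^2)^{-\alpha}|Z^N_t(e_{a,k})|^2\le C_{a,p,T}\sum_{|k|>K}(1+|k|^2)^{-\alpha+2/p}.$$
Choose $p$ with $\alpha-2/p>d/2$. The right side then tends to $0$ as $K\to\infty$. So in each seminorm the field is uniformly close to a finite-dimensional $C$-tight process, which proves the claim. The proof for $Y^N$ is the same. ∎

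## 5 Uniqueness of limits of subsequences

We assume (A), except in the proof of the converse in Theorem 2.3.

**Lemma 5.1.** Let the $\eta^N_0$ be deterministic and let $g\in C_c$. If $\langle g,\chi(u^N_t)\rangle_N$ converges for all rational $t>0$, then it converges for all $t>0$, and the limit is continuous in $t$.

*Proof.* Compare $u_t$ with $S^N_t(\theta\eta_0)$ as in Proposition 3.5, and use that $\mathscr L^NS^N_r$ has operator norm at most $1/r$. This gives
$$\limsup_N|\langle g,\chi(u_t)-\chi(u_{t'})\rangle_N|\le\langle|g|,2-S_t\theta-S_{t'}\theta\rangle+\|g\|\,\|\theta\|\,|\log(t/t')| .$$
The right side vanishes when $t'\to t$ and then $\theta\uparrow1$. ∎

**Proposition 5.2.** *Assume (M). For $g_j\in C_c$ and $t_j\geq0$,*
$$\mathbb E\Big[e^{i\sum_jZ^N_{t_j}(g_j)}\,\Big|\,\eta^N_0\Big]\longrightarrow\mathbb E\,e^{i\sum_jZ^\sigma_{t_j}(g_j)}\qquad\text{in probability}.$$

*Proof.* First let $\eta_0^N$ be deterministic. Take compact sets $K_N$ whose interiors increase to $M$. By (13) there are finite sets $\Lambda_N\supset G^N\cap K_N$ with
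$$\sum_{x\in G^N\cap K_N}q_{\Lambda_N}(x,N)\le1/N.$$
Replacing $G^N$ by $\Lambda_N$ changes the left sides of (A) and (M) by $o(1)$. It changes each $Z^N_t(g)$ by $o(1)$ in $L^1(\mathbb P)$. So the claim follows from Corollary 3.6.

For random initial configurations, realize all $\eta^N_0$ on one probability space. Every subsequence has a further subsequence along which, almost surely, the convergence in (M) holds for all rational $t$ and a countable dense set of $g\in C_c$. By density and Lemma 5.1, it then holds for all $t>0$ and all $g$. The deterministic case gives almost sure convergence along this subsequence. ∎

*Proof of Theorem 2.4.* (a) Proposition 5.2 gives the finite-dimensional distributions. Under (B), Proposition 4.3 shows that the sequence is tight with continuous limit points. These all have the finite-dimensional distributions of $Z^\sigma$, so they coincide.

For convergence in $L^2([0,T],H^{-\alpha}_{\rm loc})$, fix finitely many indices $a$. Keep only the modes $|k|\le K$ and freeze time on intervals of length $\tau$. The resulting finite-dimensional fields converge in law. By (14), the expected squared error in $L^2([0,T],\|\cdot\|_a)$ is at most
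$$C_aT\sum_{|k|>K}(1+|k|^2)^{-\alpha}+CT\sum_{|k|\le K}\langle \bar e_{a,k},e_{a,k}-S^N_\tau e_{a,k}\rangle_N .$$
By (A) this vanishes as $N\to\infty$, then $\tau\to0$, then $K\to\infty$. The corresponding error for $Z^\sigma$ vanishes by Fatou's lemma. This proves the convergence.

(b) A diagonal argument and Lemma 5.1 give a subsequence along which $\langle g,\chi(u_t)\rangle_N$ converges for all $t>0$ and $g\in C_c$. The limit is a positive functional bounded by $\frac14\int|g|dm$. So it has a density $\sigma_t\in[0,\frac14]$, which is weakly continuous in $t$, and (M) holds.

In view of (a), it remains to show that the law of $Z^\sigma$ determines $\sigma$. By (4) it determines $\int\sigma_t|\nabla f|^2dm$ for all $t>0$ and $f\in C_c^\infty$. Since
$$|\nabla(g\cos h)|^2+|\nabla(g\sin h)|^2-|\nabla g|^2=g^2|\nabla h|^2,$$
it determines $\int\sigma_tg^2|\nabla h|^2dm$ for all $g,h\in C_c^\infty$, and hence $\sigma_t$. ∎

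*Proof of Theorem 2.3.* We first check (M) with $\sigma=\chi(\rho)$. Let $p^N_t$ be the transition probabilities of the walk. By (I2),
$$\mathrm{Var}\,u_t(x)\le C_0\sum_yp^N_t(x,y)^2=C_0\,p^N_{2t}(x,x).$$
By (A), the measures $\frac1N\sum_{x,y}p^N_{2t}(x,y)\delta_{(x,y)}$ converge vaguely on $M\times M$. For $t>0$ the limit has a density, the heat kernel, and so gives no mass to the diagonal. Hence $\frac1N\sum_{x\in K}\mathrm{Var}\,u_t(x)\to0$ for compact $K$. Together with (I1) and the continuity of $\rho_t$, this gives (M).

Next, $S^N_{t_j}g_j\to S_{t_j}g_j$ strongly by (1). Approximate these limits in $L^2(m)$ by functions in $C_c$, and use (I2) and (I3). This shows that $\sum_jY^N_0(S^N_{t_j}g_j)$ converges in law to $\sum_jY_0(S_{t_j}g_j)$. These variables are functions of $\eta^N_0$. So, by Proposition 5.2, the two terms in (2) converge jointly to independent limits. This gives the finite-dimensional distributions.

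The bounds (14) for second moments also hold for $Y^N$. This follows from (2), (I2) and
$$\|S^N_{t+\tau}f-S^N_tf\|_N^2\le\langle f,f-S^N_\tau f\rangle_N.$$
Both functional statements now follow exactly as in Theorem 2.4(a).

For the converse, note that in equilibrium $Y^N_t(f)$ is a sum of independent, centered, uniformly small variables, with variance $\chi(\rho)\|f\|_N^2$. By Lindeberg's theorem, tightness forces this variance to be bounded. By Hoeffding's inequality all moments are then bounded, so the covariances converge. This means that $\chi(\rho)\langle f,S^N_tg\rangle_N\to\chi(\rho)\langle f,S_tg\rangle$, which is (A). ∎

## 6 Applications and counterexamples

### Random media

For the product measure with profile $g\in C_c$, $0\le g\le1$, we have $\mathbb E\langle f,\eta_t\rangle_N=\langle f,S^N_tg\rangle_N$. So (A) holds whenever $\frac1N\sum_x\delta_x\to m$ vaguely and the hydrodynamic limit is $\rho_t=S_t\rho_0$. Each such hydrodynamic limit therefore comes with the central limit theorem of Theorem 2.3(a). This applies to those of Junné, Redig and Versendaal (2024, Theorem 2.4) on complete manifolds, and of Faggionato (2022, Theorem 4.1) on ergodic point processes when the homogenized matrix is non-degenerate. We state one case in full.

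**Corollary 6.1.** *Let $d\ge2$, and let $\omega_e\in[0,\infty)$ be i.i.d. conductances on the edges of $\mathbb Z^d$ with $\mathbb P(\omega_e>0)>p_c(d)$. Let $\mathcal C$ be the infinite cluster and $q$ its density. Take $N=n^d$, $G^N=\mathcal C/n$ and weights $n^2\omega_e$. There is $D>0$ such that, for almost every $\omega$ and all initial laws satisfying (I1)–(I3), conclusion (a) of Theorem 2.3 holds with*
$$m=q\,dx,\qquad\Delta=D\sum_i\partial_i^2,\qquad|\nabla f|^2=D\sum_i(\partial_if)^2.$$
*If $\mathbb E\omega_e<\infty$, the convergence holds in $D([0,T],H^{-\alpha}_{\rm loc})$.*

*Proof.* We use the following almost sure facts from Chiarini, Floreani and Sau (2023, Section 3.1). The walk does not explode, $\frac1N\sum_x\delta_x\to q\,dx$ vaguely, and $\|S^N_tg-S_tg\|_{1,N}\to0$ for all $t\ge0$ and non-negative $g\in C_c$. These give (A). If $\mathbb E\omega_e<\infty$, then (B) follows from the bound $|\nabla_{xy}f|\le C/n$ on edges and the ergodic theorem. ∎

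### The role of the hypotheses

**The range $\alpha>d/2$ is optimal.** In equilibrium $\mathbb E|Y_t(e_{a,k})|^2=\chi(\rho)\|\zeta_a\|^2$ for all $k$. So $\mathbb E\|Y_t\|_a^2=\infty$ for $\alpha=d/2$, which is impossible for a Gaussian element of $H^{-d/2}_{\rm loc}$.

**Condition (A) alone does not give Skorokhod tightness.** Let $M=\mathbb R/\mathbb Z$, $N=n^3$ and $G^N=\{i/N\}$. Split the grid into $n$ blocks of $n^2$ consecutive points. Put $c_{xy}=1$ between adjacent blocks and $c_{xy}=R_N$ within a block. The block of the walker moves to each side at rate $n^2$, so (A) holds for any $R_N$.

Start from the product measure with density $\frac12$, and take a smooth $f$ with $f(x)=x$ on $[\frac14,\frac34]$. With probability tending to one, every block has density between $\frac14$ and $\frac34$. In each block inside $[\frac14,\frac34]$, move all particles from the leftmost to the rightmost positions. This changes $Y^N(f)$ by at least a constant times $\sqrt n$. If $R_N$ is large enough, then with probability tending to one both arrangements are visited before time $T$ and before the first exchange between blocks. Hence $\sup_{t\le T}|Y^N_t(f)|\to\infty$ in probability. Thus (B) cannot be dropped, although we do not claim that it is necessary.

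**Condition (I1) cannot be replaced by convergence of the initial empirical density.** On the circle, let $N$ be even, $G^N=\{i/N\}$, and $c_{xy}=N^2/4$ for points at distance $2/N$. These grids satisfy the assumptions of van Ginkel and Redig. The configuration that occupies exactly the even sites has limiting density $\frac12$, but it never moves. Here Theorem 2.4 applies with $\sigma=0\ne\chi(\frac12)$.

**If the limit has jumps, the one-particle limit does not determine the fluctuations.** Take $N$ sites of type $+$ and $N$ sites of type $-$, and let $f=\pm1$ be the type. In a first graph, join sites of opposite types with weight $1/N$. In a second graph, join every site with weight $2$ to one extra site, where $f=0$. In both graphs $\mathscr L^Nf=-2f$, and in the limit the type of a walker flips at rate one.

Start with exactly the $+$ sites occupied. By (5),
$$\mathrm{Var}\,Z^N_t(f)=\int_0^te^{-4(t-r)}\,\mathbb E\Gamma^N(f,\eta_r)\,dr.$$
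In the first graph, (8) and (9) give $\mathbb E\Gamma^N(f,\eta_r)\ge2+2e^{-4r}$. In the second, counting particles gives $\Gamma^N(f,\eta_r)\le2+2/N$. So the variances differ asymptotically by at least $2te^{-4t}$.

## References

- E. D. Andjel (1988). A correlation inequality for the symmetric exclusion process. *Ann. Probab.* 16.
- P. Billingsley (1999). *Convergence of Probability Measures*, 2nd ed. Wiley.
- J. P. Chen (2017). Local ergodicity in the exclusion process on an infinite weighted graph. arXiv:1705.10290.
- J. P. Chen (2021). The cutoff profile for exclusion processes in any dimension. arXiv:2106.03685.
- A. Chiarini, S. Floreani and F. Sau (2023). From quenched invariance principle to semigroup convergence with applications to exclusion processes. arXiv:2303.04127.
- S. N. Ethier and T. G. Kurtz (1986). *Markov Processes: Characterization and Convergence*. Wiley.
- A. Faggionato (2022). Hydrodynamic limit of simple exclusion processes in symmetric random environments via duality and homogenization. arXiv:2011.11361.
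- J. Farfan, A. B. Simas and F. J. Valentim (2010). Equilibrium fluctuations for exclusion processes with conductances in random environments. *Stochastic Process. Appl.* 120.
- B. Gess and V. Konarovskyi (2026). Higher-order Gaussian approximations on path space for the simple symmetric exclusion process. arXiv:2610.13308.
- B. van Ginkel and F. Redig (2020a). Hydrodynamic limit of the Symmetric Exclusion Process on a compact Riemannian manifold. arXiv:1812.07286.
- B. van Ginkel and F. Redig (2020b). Equilibrium fluctuations for the Symmetric Exclusion Process on a compact Riemannian manifold. arXiv:2003.02111.
- P. Gonçalves and M. Jara (2008). Scaling limits for gradient systems in random environment. *J. Stat. Phys.* 131.
- S. Ishiwata, H. Kawabi and K. Tsunoda (2026). Hydrodynamic limit of exclusion processes with killing on weighted Riemannian manifolds via a graph discretization. arXiv:2609.06892.
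- M. Jara and C. Landim (2008). Quenched nonequilibrium central limit theorem for a tagged particle in the exclusion process with bond disorder. arXiv:math/0603653.
- J. Junné, F. Redig and R. Versendaal (2024). Hydrodynamic limit of the symmetric exclusion process on complete Riemannian manifolds and principal bundles. arXiv:2410.20167.
- C. Kipnis and C. Landim (1999). *Scaling Limits of Interacting Particle Systems*. Springer.
- K. Kuwae and T. Shioya (2003). Convergence of spectral structures: a functional analytic theory and its applications to spectral geometry. *Comm. Anal. Geom.* 11.
- C. Landim and S. Sethuraman (2026). Non-equilibrium fluctuations of gradient exclusion processes in dimension $d\le3$. arXiv:2609.37897.
- K. Nagy (2002). Symmetric random walk in random environment in one dimension. *Period. Math. Hungar.* 45.
- K. Ravishankar (1992). Fluctuations from the hydrodynamical limit for the symmetric simple exclusion in $\mathbb Z^d$. *Stochastic Process. Appl.* 42.
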